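\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The $\bar\partial$-equation on Lipschitz domains]{The sharp range of weighted $L^2$-estimates for the $\bar{\partial}$-equation on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.-Y. Chen showed that H\"ormander's estimate, with an arbitrary plurisubharmonic weight, holds for the measure $\delta_\Omega^{-\alpha}dV$, $\alpha<1$, on bounded pseudoconvex domains with $C^2$ boundary. We prove it on Lipschitz pseudoconvex domains for $\alpha<\pi/(\pi+2\arctan M)$, where $M$ is the Lipschitz constant, and in particular for all $\alpha\le 1/2$. This range is optimal for every $M$ in every dimension $n\ge2$. If the Lipschitz condition is replaced by any weaker modulus of continuity, the estimate can fail for all $0<\alpha<1$. For bounded weights we recover the whole range $\alpha<1$ on every Lipschitz pseudoconvex domain, which yields a corona theorem for its weighted Bergman spaces. We also obtain the optimal lower bound for the local Diederich--Forn{\ae}ss index of a Lipschitz domain.
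\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain, with boundary distance $\delta=\delta_\Omega$. We say that $\Omega$ has \emph{property $(H_\alpha)$} if, for every $C^2$ plurisubharmonic (psh) function $\varphi$ on $\Omega$ and every $\db$-closed $(0,1)$-form $v$, the equation $\db u=v$ has a solution with
\begin{equation}\label{eq:H}
\int_\Omega |u|^2e^{-\varphi}\delta^{-\alpha}dV\le {\rm const}_{\alpha,\Omega}\int_\Omega |v|^2_{\ddb\varphi}\,e^{-\varphi}\delta^{-\alpha}dV
\end{equation}
whenever the last integral is finite. For $\alpha\le0$ this follows from H\"ormander's theorem \cite{Hormander}, since $-\log\delta$ is psh. For $\alpha>0$ the extra weight has curvature of the wrong sign.

Estimates of Donnelly--Fefferman type \cite{DonnellyFefferman,BC} give $(H_\alpha)$ if there is a psh function $\rho$ on $\Omega$ with $-\rho\asymp\delta^\beta$ for some $\beta>\alpha$. Such a function exists for some $\beta>0$ when the boundary is $C^2$ (Diederich--Forn{\ae}ss \cite{DF}) or only Lipschitz (Harrington \cite{Harrington08}), but the worm domains \cite{DFworm} show that $\beta$ has no universal lower bound. Chen \cite[Theorem 1.1]{Chen} observed that local functions $\rho$ suffice, and so proved $(H_\alpha)$ for all $\alpha<1$ when the boundary is $C^2$. Recently Xing \cite{Xing} controlled the underlying a priori estimate as $\alpha\to1$ and deduced an $H^2$ corona theorem, again for $C^2$ boundaries. For $C^1$ boundaries, Harrington \cite{Harrington09} had obtained the closely related Sobolev estimates of order less than $1/2$.

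It is natural to ask how much regularity Chen's theorem needs, and in particular whether it holds on Lipschitz domains. We answer both questions. Given $M>0$, call $\partial\Omega$ \emph{$M$-Lipschitz} if near each boundary point, after a translation and a unitary change of coordinates, $\Omega$ is given by
\begin{equation}\label{eq:graph}
d(z):=g(z_1,\dots,z_{n-1},\Im z_n)-\Re z_n>0,
\end{equation}
where $g$ has Lipschitz constant at most $M$. Put
$$
\alpha_M:=\frac{\pi}{\pi+2\arctan M}\in\Big(\frac12,1\Big).
$$

\begin{theorem}\label{th:main}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with $M$-Lipschitz boundary. Then $\Omega$ has property $(H_\alpha)$ for every $\alpha<\alpha_M$.
\end{theorem}

Thus \eqref{eq:H} holds for all $\alpha\le1/2$ on every Lipschitz pseudoconvex domain. A $C^1$ boundary is $M$-Lipschitz for every $M>0$, so in that case we get all $\alpha<1$. Singular weights and $(0,q)$-forms are also allowed (Theorem~\ref{th:main2}).

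The number $\alpha_M$ is exact, and the endpoint is excluded.

\begin{theorem}\label{th:sharp}
For every $M>0$ and $n\ge2$ there is a pseudoconvex domain $\Omega\subset\subset\C^n$ with $M$-Lipschitz boundary on which $(H_\alpha)$ fails for all $\alpha_M\le\alpha<1$. It fails even if only polynomial weights $\varphi$ are considered.
\end{theorem}

Below the Lipschitz class no positive exponent survives.

\begin{theorem}\label{th:modulus}
Let $n\ge2$ and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There is a pseudoconvex complete Reinhardt domain $\Omega\subset\subset\C^n$, whose boundary is locally the graph of a function with modulus of continuity $O(\omega)$, on which $(H_\alpha)$ fails for all $0<\alpha<1$.
\end{theorem}

For example, the boundary may be H\"older continuous of every order less than $1$.

The geometric fact behind Theorem~\ref{th:main} is that the \emph{local} Diederich--Forn{\ae}ss index of a Lipschitz domain always exceeds $1/2$.

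\begin{theorem}\label{th:DF}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with $M$-Lipschitz boundary and let $0<\beta<\alpha_M$. Every boundary point has a neighborhood $U$ such that $\Omega\cap U$ carries a $C^\infty$ strictly psh function $\rho$ with $-\rho\asymp\delta_\Omega^\beta$.
\end{theorem}

On the domain of Theorem~\ref{th:sharp} this is false for every $\beta>\alpha_M$.

The failure in Theorem~\ref{th:sharp} comes from weights of large oscillation. If the oscillation is controlled, then Chen's whole range is valid, whatever the Lipschitz constant.

\begin{theorem}\label{th:bounded}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with Lipschitz boundary and let $\alpha<1$. For every $C^2$ psh function $\varphi$ on $\Omega$ with $0\le\varphi\le1$, and every $\db$-closed $(0,1)$-form $v$ for which the right side of \eqref{eq:H} is finite, there is a solution of $\db u=v$ satisfying \eqref{eq:H}.
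\end{theorem}

By rescaling $\varphi$, the same holds for every bounded $C^2$ psh weight, with a constant that depends also on $\sup\varphi-\inf\varphi$. This extends the corona theorem \cite[Theorem 1.2]{Chen} from $C^2$ to Lipschitz boundaries with no loss in $\alpha$. Write $A^2_\alpha(\Omega)={\mathcal O}(\Omega)\cap L^2(\Omega,\delta^{-\alpha}dV)$.

\begin{theorem}\label{th:corona}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with Lipschitz boundary. If $f_1,f_2\in H^\infty(\Omega)$ and $\inf_\Omega(|f_1|^2+|f_2|^2)>0$, then
$$
f_1A^2_\alpha(\Omega)+f_2A^2_\alpha(\Omega)=A^2_\alpha(\Omega)\quad\text{for every }\alpha<1.
$$
\end{theorem}

\section{Proof of Theorems~\ref{th:main} and \ref{th:DF}}

2.1. We begin with a variant of Oka's lemma, in which $-\log|\tau|$ is replaced by another harmonic function. It is an instance of the maximum principle for analytic set-valued functions (cf.\ S{\l}odkowski \cite{Slodkowski}), and no novelty is claimed for it. Deformations of discs and generalizations of Oka's lemma also appear in the recent work on hyperconvexity of domains with continuous boundary \cite{WangYang,Harz,Oka}. We include a direct proof.

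\begin{lemma}\label{lem:oka}
Let $\Omega\subset\subset\C^n$ be pseudoconvex, $V\subset\Omega$ open, $a\in\C^n$, $r>0$, $0<\theta<\pi$ and $0<\gamma<\pi/(2\theta)$. Suppose that
$$
K_z:=\{\tau\in\C:|\tau|\le r,\ z+\tau a\notin\Omega\}\subset\Sigma:=\{\tau\ne0:|\arg\tau|<\theta\}
$$
for all $z\in V$. Put
$$
\sigma(z)=\min\Big\{r^\gamma\cos\gamma\theta,\ \inf_{\tau\in K_z}\Re\tau^\gamma\Big\}.
$$
Then $-\sigma$ is psh on $V$.
\end{lemma}

\noindent\emph{Proof.} The function $\sigma$ is lower semicontinuous, because the complement of $\Omega$ is closed. Suppose that $f(t)=\sigma(z(t))$ is not superharmonic for some complex line $t\mapsto z(t)$. Then there are a closed disc and a holomorphic polynomial $Q$ such that $f-\Re Q$ is nonnegative on the boundary circle and negative somewhere inside. For small $\eps>0$, the function $f-\Re Q-\eps|t|^2$ attains its minimum at an interior point $t_0$. Hence there is a holomorphic polynomial $P$ with
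\begin{equation}\label{eq:touch}
f(t_0)=\Re P(t_0),\qquad f(t)\ge\Re P(t)+\eps|t-t_0|^2\quad\text{near }t_0.
\end{equation}
Averaging over a small circle gives $f(t_0)<r^\gamma\cos\gamma\theta$. So $f(t_0)=\Re\tau_0^\gamma$ for some $\tau_0\in K_{z(t_0)}$. Moreover $|\tau_0|<r$, since $\Re\tau^\gamma\ge|\tau|^\gamma\cos\gamma\theta$ on $\Sigma$.

After adding an imaginary constant to $P$, we have $P(t_0)=\tau_0^\gamma$. If $s_0>0$ is small, then for $0\le s\le s_0$ the function $\tau_s(t)=(P(t)-s)^{1/\gamma}$ is holomorphic on $|t-t_0|\le s_0$, with values in $\Sigma\cap\{|\tau|<r\}$. Consider the analytic discs
$$
F_s(t)=z(t)+\tau_s(t)a.
$$
If $(s,t)\ne(0,t_0)$, then $\Re\tau_s(t)^\gamma<\sigma(z(t))$ by \eqref{eq:touch}, so $F_s(t)\in\Omega$. In particular, the boundaries of all these discs lie in one compact subset of $\Omega$. By the maximum principle for $-\log\delta\circ F_s$, the numbers $\delta(F_s(t_0))$, $s>0$, are bounded away from zero. Letting $s\to0$ gives $z(t_0)+\tau_0a\in\Omega$, a contradiction. Q.E.D.

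\medskip

2.2. We prove Theorem~\ref{th:DF}. Put $\theta=\pi/2+\arctan M$, so that $\alpha_M=\pi/(2\theta)$, and fix $\gamma\in(\beta,\alpha_M)$. Assume that the boundary point is $0$ and that \eqref{eq:graph} describes $\Omega$ in $B(0,2r)$, where $r<1/2$. Let $U\subset B(0,r)$ be a ball about $0$ on which $d<r$. Take $V=\Omega\cap U$ and $a=e_n=(0,\dots,0,1)$.

If $z\in V$ and $\tau\in K_z$, then
$$
0\ge d(z+\tau e_n)\ge d(z)-\Re\tau-M|\Im\tau|.
$$
Thus $\Re\tau>-M|\Im\tau|$, which says exactly that $\tau\in\Sigma$. By Lemma~\ref{lem:oka}, $-\sigma$ is psh on $V$. We have $d(z)\in K_z$ and $\delta(z)<r$, and every $\tau\in K_z$ satisfies $|\tau|\ge\delta(z)$. Therefore
$$
\delta^\gamma\cos\gamma\theta\le\sigma\le d^\gamma\le(1+M^2)^{\gamma/2}\delta^\gamma\quad\text{on }V.
$$
If $\tau\in K_z$, $|\tau|<r$ and $\eps>0$ is small, then $\tau+\eps\in K_{\tilde z}$ for all $\tilde z$ near $z$. So $\sigma$ is also upper semicontinuous, hence continuous.

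It remains to regularize. With $\kappa=\beta/\gamma$, let
$$
f=\sigma^\kappa(1-|z|^2)^{1-\kappa}=\min_{t>0}\big\{\kappa t^{\kappa-1}\sigma+(1-\kappa)t^\kappa(1-|z|^2)\big\}.
$$
The minimum is attained at $t=\sigma/(1-|z|^2)$, which locally stays in a compact subset of $(0,\infty)$. Hence $-f$ is continuous and strictly psh, and $f\asymp\delta^\beta$. By Richberg's theorem \cite{Richberg}, such a function can be approximated by $C^\infty$ strictly psh functions to within any positive continuous error. Choose an approximation $\rho$ with $|\rho+f|\le f/2$. Q.E.D.

\medskip

2.3. As in \cite{Chen}, the passage from local to global costs only a multiple of $|z|^2$ in the weight. Here we patch the functions instead of the a priori estimates.

\begin{lemma}\label{lem:eta}
Under the assumptions of Theorem~\ref{th:DF}, there are $\eta\in C^\infty(\Omega)$ and $A>0$ such that
$$
\eta\asymp\delta^\beta,\qquad \ddb\eta\le A\eta\,\ddb|z|^2.
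$$
\end{lemma}

\noindent\emph{Proof.} Fix $\gamma\in(\beta,\alpha_M)$ and put $\kappa=\beta/\gamma$. Cover $\partial\Omega$ by finitely many open sets $U_j$, $j\ge1$, with smooth psh functions $-\sigma_j$ on $\Omega\cap U_j$ such that $\sigma_j\asymp\delta^\gamma$. Choose real functions $\chi_j\in C_0^\infty(U_j)$ and $\chi_0\in C_0^\infty(\Omega)$ with no common zero on $\overline\Omega$. Then
$$
\eta:=\chi_0^2+\sum_{j\ge1}\chi_j^2\sigma_j^\kappa\asymp\delta^\beta.
$$
The Levi form of $\chi_j^2\sigma_j^\kappa$ at a vector $X$ is at most
$$
\sigma_j^\kappa\Big(C|X|^2+C|X|\,\frac{|\chi_j\,\partial\sigma_j(X)|}{\sigma_j}-\kappa(1-\kappa)\frac{|\chi_j\,\partial\sigma_j(X)|^2}{\sigma_j^2}\Big)\le C'\delta^\beta|X|^2.
$$
The last bound also holds for $\chi_0^2$, which has compact support. Q.E.D.

\medskip

Let $\Theta=i\sum\Theta_{j\bar k}dz_j\wedge d\bar z_k\ge0$. For a $(0,q)$-form $v$, let $|v|_\Theta^2$ be the least $c\in[0,\infty]$ such that, at the given point,
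$$
|\langle v,w\rangle|^2\le c\sideset{}{'}\sum_{|K|=q-1}\ \sum_{j,k}\Theta_{j\bar k}\,w_{jK}\overline{w_{kK}}
$$
for all $(0,q)$-forms $w$. The Cauchy--Schwarz inequality gives, for real $\psi$,
\begin{equation}\label{eq:CS}
|v_1+v_2|^2_{\Theta_1+\Theta_2}\le|v_1|^2_{\Theta_1}+|v_2|^2_{\Theta_2},\qquad
|\db\psi\wedge u|^2_{i\partial\psi\wedge\db\psi}\le|u|^2.
\end{equation}
We use H\"ormander's theorem in the following form (cf.\ \cite{Hormander,Demailly}).

\begin{proposition}\label{prop:hormander}
Let $D\subset\C^n$ be pseudoconvex, let $\Phi$ be psh on $D$, and let $\Theta\ge0$ be a continuous $(1,1)$-form with $\ddb\Phi\ge\Theta$. If $f$ is a $\db$-closed $(0,q)$-form, $q\ge1$, and $\int_D|f|^2_\Theta e^{-\Phi}dV<\infty$, then $\db u=f$ has a solution with
$$
\int_D|u|^2e^{-\Phi}dV\le\int_D|f|^2_\Theta\, e^{-\Phi}dV.
$$
\end{proposition}

Theorem~\ref{th:main} is the case $\hat\Omega=\Omega$, $q=1$, $\Theta=\ddb\varphi$ of the next statement.

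\begin{theorem}\label{th:main2}
Let $\Omega\subset\subset\C^n$ be pseudoconvex with $M$-Lipschitz boundary and let $\alpha<\alpha_M$. Let $\varphi$ be psh on a pseudoconvex domain $\hat\Omega\subset\Omega$, and let $\Theta\ge0$ be a continuous $(1,1)$-form on $\hat\Omega$ with $\ddb\varphi\ge\Theta$. For every $\db$-closed $(0,q)$-form $v$ on $\hat\Omega$, $q\ge1$, the equation $\db u=v$ has a solution with
$$
\int_{\hat\Omega}|u|^2e^{-\varphi}\delta_\Omega^{-\alpha}dV\le{\rm const}_{\alpha,\Omega}\int_{\hat\Omega}|v|^2_\Theta\, e^{-\varphi}\delta_\Omega^{-\alpha}dV
$$
whenever the last integral is finite.
\end{theorem}

\noindent\emph{Proof.} For $\alpha\le0$, apply Proposition~\ref{prop:hormander} to $\varphi+\alpha\log\delta$. For $\alpha>0$ we use the argument of Berndtsson--Charpentier \cite{BC}. Choose $\beta\in(\alpha,\alpha_M)$, take $\eta$ and $A$ from Lemma~\ref{lem:eta}, and put
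$$
\kappa=\alpha/\beta<1,\qquad\psi=-\kappa\log\eta,\qquad\varphi_1=\varphi+A|z|^2.
$$
Then $e^\psi\asymp\delta^{-\alpha}$ and
$$
\ddb(\varphi_1+\psi)\ge\Theta':=\Theta+\kappa^{-1}i\partial\psi\wedge\db\psi.
$$
Let $D\subset\subset\hat\Omega$ be pseudoconvex and let $u$ be the solution of $\db u=v$ of least norm in $L^2(D,e^{-\varphi_1})$. Since $\psi$ is bounded on $D$, the form $e^\psi u$ is orthogonal to $\ker\db$ in $L^2(D,e^{-\varphi_1-\psi})$. It is therefore the minimal solution in that space for the datum $e^\psi(v+\db\psi\wedge u)$. By Proposition~\ref{prop:hormander} and \eqref{eq:CS},
$$
\int_D|u|^2e^{\psi-\varphi_1}dV\le\int_D|v+\db\psi\wedge u|^2_{\Theta'}e^{\psi-\varphi_1}dV\le\int_D\big(|v|^2_\Theta+\kappa|u|^2\big)e^{\psi-\varphi_1}dV.
$$
The term containing $\kappa|u|^2$ is finite and can be moved to the left. This proves the estimate on $D$, with a constant depending only on $\alpha$ and $\Omega$. Now let $D$ exhaust $\hat\Omega$ and pass to a weak limit. Q.E.D.

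\begin{remark}
(1) The angle $\theta$ in 2.2 depends only on the Lipschitz constant of $g$ in the variable $\Im z_n$. Theorems~\ref{th:main} and \ref{th:DF} therefore hold with $M$ equal to that constant, as long as $g$ is Lipschitz in the other variables.

(2) A bounded simply connected domain in $\C$ has property $(H_\alpha)$ for all $\alpha<1$. Indeed, if $F$ maps it conformally onto the unit disc, then $\delta\asymp(1-|F|^2)/|F'|$ by Koebe's theorem. The proof above applies with $\eta=1-|F|^2$, $\kappa=\alpha$, $A=0$ and $\varphi-\alpha\log|F'|$ in place of $\varphi$. So the threshold $\alpha_M$ is a phenomenon of several variables.
\end{remark}

\begin{problem}
The proof above does not determine how the best constant in \eqref{eq:H} grows as $\alpha\to\alpha_M$. Is it $O\big((\alpha_M-\alpha)^{-1}\big)$?
\end{problem}

\section{Proof of Theorems~\ref{th:sharp} and \ref{th:modulus}}

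3.1. In this section $n\ge2$, $z=(z_1,z')\in\C\times\C^{n-1}$ and $\Delta=\{(w,0):|w|<1\}$. We write $dA$ for area measure in $\C$. Both theorems rest on a necessary condition obtained by concentrating $e^{-\varphi}$ along $\Delta$. Concentrating weights are used in a similar spirit in the converses to H\"ormander's theorem (cf.\ \cite{DNW}).

\begin{lemma}\label{lem:disc}
Let $\Omega\supset\Delta$ be a bounded pseudoconvex domain which is invariant under rotations of $z_1$. Suppose that $\delta^{-\alpha}$ is integrable on $\Omega\cap\{|z_1|\le r\}$ for every $r<1$, and that $(H_\alpha)$ holds for polynomial weights. Then there is a constant $C$ such that, for all integers $m\ge4$,
\begin{equation}\label{eq:necessary}
\int_{1-\frac1m<|w|<1}\delta(w,0)^{-\alpha}dA\le C\int_{1-\frac2m<|w|<1-\frac1m}\delta(w,0)^{-\alpha}dA.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Take a smooth function $\chi$ on ${\mathbb R}$ with $\chi=0$ on $(-\infty,1-2/m]$, $\chi=1$ on $[1-1/m,\infty)$ and $|\chi'|\le2m$. Put
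$$
u_0=\frac{\chi(|z_1|)}{z_1},\qquad v=\db u_0,\qquad\varphi_N=|z_1|^{2m}+N|z'|^2.
$$
The form $v$ vanishes unless $1-2/m<|z_1|<1-1/m$, and there
$$
|v|^2_{\ddb\varphi_N}\le|z_1|^{-2m}\le2^8.
$$
Every solution of $\db u=v$ has the form $u_0+h$ with $h\in{\mathcal O}(\Omega)$. Suppose that $1-1/m\le s<1$ and that the disc $\{|z_1|\le s\}\times\{z'\}$ lies in $\Omega$. On its boundary circle $u_0=1/z_1$ is orthogonal to $h$, so
\begin{equation}\label{eq:circle}
\frac1{2\pi}\int_0^{2\pi}|u(se^{it},z')|^2dt\ge1.
\end{equation}
Fix $r\in(1-1/m,1)$ and choose $\eps>0$ with $\{|z_1|\le r,\ |z'|\le\eps\}\subset\Omega$. Since $\delta$ and $\varphi_N$ are invariant under rotations of $z_1$, \eqref{eq:H} and \eqref{eq:circle} give
$$
\int_{\{1-\frac1m<|z_1|<r,\ |z'|<\eps\}}e^{-N|z'|^2}\delta^{-\alpha}dV\le C\int_{\Omega\cap\{1-\frac2m<|z_1|<1-\frac1m\}}e^{-N|z'|^2}\delta^{-\alpha}dV,
$$
with $C$ independent of $m,N,r,\eps$. Multiply by $(N/\pi)^{n-1}$ and let $N\to\infty$. The set $|z'|\ge\eps$ contributes nothing in the limit, by the integrability assumption, so both sides converge to the corresponding integrals over $z'=0$. Finally let $r\to1$. Q.E.D.

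\medskip

3.2. We prove Theorem~\ref{th:sharp}. Put $\beta=\alpha_M$ and $\theta=\pi/(2\beta)=\pi/2+\arctan M$. Define
$$
p(\tau)=\begin{cases}\Re\tau^\beta,&|\arg\tau|<\theta,\\ 0,&\text{otherwise}.\end{cases}
$$
This function is nonnegative and H\"older continuous of order $\beta$. It is subharmonic on $\C$, being harmonic where it is positive. For a large number $R$, let
$$
q(z)=|z|^2+2R\,\Re z_n-1,\qquad\varrho(z)=q(z)+p(z_n).
$$
Since $\varrho(w,0)=|w|^2-1$, the set $\{\varrho<0\}$ contains $\Delta$. Let $\Omega$ be the component containing $\Delta$. It is pseudoconvex, lies in $B(0,3R)$, and is invariant under rotations of $z_1$.

We claim that $\partial\Omega$ is $M$-Lipschitz. For a unit vector $\nu$, let $\Gamma(\nu)$ be the set of unit vectors making an angle less than $\pi-\theta=\arctan(1/M)$ with $\nu$. It suffices to find, for each $z\in\partial\Omega$, a vector $\nu$ and a ball about $z$ in which $\varrho$ is strictly increasing along all directions in $\Gamma(\nu)$. Indeed, $\{\varrho<0\}$ is then locally a subgraph in the direction $\nu$. No chord of the graph has its direction in $\Gamma(\nu)$, so the Lipschitz constant is at most $M$. Write $c=\cos(\pi-\theta)>0$.

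Suppose first that $|z|<2$, and take $\nu=e_n$. For $X\in\Gamma(e_n)$ we have $dq(X)\ge2Rc-4>0$ on $B(0,2)$, if $R$ is large. Moreover $|\arg X_n|<\pi-\theta$, while
$$
|\arg\tau^{\beta-1}|<(1-\beta)\theta=\theta-\pi/2\quad\text{for }|\arg\tau|<\theta.
$$
Hence $\Re(\tau^{\beta-1}X_n)>0$ in that sector. So $p$ is nondecreasing in the direction $X_n$ on all of $\C$, and $\varrho$ is strictly increasing along $X$.

Suppose next that $|z|\ge2$. From $\varrho(z)=0$ we get $2R\Re z_n\le-3$, so $|z_n|>1/R$. Thus $p$ has Lipschitz constant at most $R^{1-\beta}$ near $z_n$. On the other hand, for large $R$,
$$
|\nabla q(z)|^2=4\big(R^2+1-p(z_n)\big)\ge4\big(R^2-(3R)^\beta\big)\ge R^2.
$$
Take $\nu=\nabla q(z)/|\nabla q(z)|$. Near $z$ we have $dq(X)\ge cR/2$ for all $X\in\Gamma(\nu)$, and $cR/2>R^{1-\beta}$ for large $R$. This proves the claim.

Now let $|w|<1$ and $s=1-|w|^2$. The function $\varrho$ is positive at $(w,0)+s^{1/\beta}e_n$, so $\delta(w,0)\le s^{1/\beta}$. H\"older continuity of $\varrho$ gives $s\le C\delta(w,0)^\beta$. Thus
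\begin{equation}\label{eq:tangent}
\delta(w,0)\asymp(1-|w|)^{1/\alpha_M}.
\end{equation}
Let $\alpha_M\le\alpha<1$. Since the boundary is Lipschitz, $\delta^{-\alpha}$ is integrable on $\Omega$. By \eqref{eq:tangent} the left side of \eqref{eq:necessary} is infinite, while the right side is finite. The theorem follows from Lemma~\ref{lem:disc}. Q.E.D.

\begin{remark}
(1) For $\alpha_M<\alpha<1$, solvability itself fails on this domain for a single singular weight. Take $v$ from Lemma~\ref{lem:disc} with $m=4$, and
$$
\varphi=|z_1|^2+(n-1-\eps)\log|z'|^2,\qquad\Theta=i\,dz_1\wedge d\bar z_1,\qquad2\eps=\alpha-\alpha_M.
$$
Then $\int_\Omega|v|^2_\Theta e^{-\varphi}\delta^{-\alpha}dV<\infty$. Integrating over $|z'|<c'(1-|z_1|)^{1/\alpha_M}$ with $c'$ small, and using \eqref{eq:circle} and \eqref{eq:tangent}, we find that every solution satisfies
$$
\int_\Omega|u|^2e^{-\varphi}\delta^{-\alpha}dV\ge C^{-1}\int_{3/4<|w|<1}(1-|w|)^{(2\eps-\alpha)/\alpha_M}dA=\infty.
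$$

(2) Near $(1,0)$ there is no psh function $\rho$ on $\Omega$ with $-\rho\asymp\delta^\gamma$ and $\gamma>\alpha_M$. By \eqref{eq:tangent}, its restriction to $\Delta$ would contradict the Hopf lemma.
\end{remark}

3.3. We prove Theorem~\ref{th:modulus}. Starting from $r_0=c_0=1$, we choose small numbers $r_k>0$ and put
$$
c_k=e^{2k}r_k,\qquad b_k=c_k\log(2/r_k).
$$
For fixed $k$, both tend to $0$ with $r_k$. So we can arrange inductively that $kc_k\to0$ and
\begin{equation}\label{eq:choice}
c_k\le r_{k-1},\qquad b_k\le2^{-k}c_{k-1},\qquad\min\{e^{2k}t,b_k\}\le2^{-k}\omega(t)\quad(t>0).
\end{equation}
For the last condition, choose $t_k$ with $\omega(t)\ge2^ke^{2k}t$ on $(0,t_k]$ and require $b_k\le2^{-k}\omega(t_k)$. Define
$$
h(r)=r^2+\sum_{k\ge1}c_k\log^+\frac r{r_k},\qquad\Omega=\{|z_1|^2+h(|z'|)<1\}.
$$
The function $h(|z'|)$ is continuous and psh, so $\Omega$ is a bounded pseudoconvex complete Reinhardt domain.

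On $[0,2]$, the $k$-th term of the series lies between $0$ and $b_k$ and has Lipschitz constant $e^{2k}$. By \eqref{eq:choice}, $h$ has modulus of continuity $O(\omega)$ there. Near $(1,0)$ the boundary is the graph
$$
\Re z_1=\big(1-h(|z'|)-(\Im z_1)^2\big)^{1/2},
$$
which has the required modulus of continuity. The other boundary points with $z'=0$ are obtained by rotation. Where $z'\ne0$ the boundary is Lipschitz, since $h$ is locally Lipschitz on $(0,\infty)$ and $h'(r)\ge2r$ almost everywhere. In particular, the integrability assumption of Lemma~\ref{lem:disc} holds for $\alpha<1$.

By \eqref{eq:choice},
$$
h(e^{-k}c_k)\ge kc_k,\qquad h(c_k)\le c_k^2+2kc_k+\sum_{j>k}b_j\le(2k+2)c_k.
$$
These inequalities give, respectively,
$$
\delta(w,0)\le e^{-k}c_k\ \text{ if }\ 1-|w|\le\tfrac12kc_k,\qquad\delta(w,0)\ge c_k\ \text{ if }\ 1-|w|>5kc_k.
$$
For large $k$, let $m$ be the integer part of $1/(5kc_k)$. The left side of \eqref{eq:necessary} is at least $C^{-1}ke^{k\alpha}c_k^{1-\alpha}$, and the integral on the right is at most $Ckc_k^{1-\alpha}$. If $\alpha>0$, this contradicts \eqref{eq:necessary} as $k\to\infty$. Q.E.D.

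\section{Proof of Theorems~\ref{th:bounded} and \ref{th:corona}}

By the last remark, local Diederich--Forn{\ae}ss functions cannot give Theorem~\ref{th:bounded}. Instead we start from H\"ormander's solution and improve it in thinner and thinner boundary layers. Each step translates the solution inward in local charts, patches the translates, and corrects the error. This is a quantitative form of the standard approximation argument recalled at the end of \cite[\S3]{Chen}. The patching error is made small by Kohn's weight $t|z|^2$ \cite{Kohn}.

\medskip

4.1. We may assume $0<\alpha<1$. Let $\varphi$ and $v$ be as in Theorem~\ref{th:bounded}. Write $S(r)=\{z\in\Omega:\delta(z)<r\}$. For a number $t>0$ to be chosen, put $d\mu=e^{-t|z|^2}dV$, let $\|\cdot\|$ be the norm of $L^2(\Omega,\mu)$, and set
$$
m_u(r)=\int_{S(r)}|u|^2d\mu,\qquad W(r)=\int_{S(r)}|v|^2_{\ddb\varphi}\,d\mu.
$$

\begin{lemma}\label{lem:step}
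There are $t,r_0,B>0$ and $\lambda\in(0,1)$, depending only on $\alpha$ and $\Omega$, with the following property. For every solution $u\in L^2(\Omega)$ of $\db u=v$ and every $0<r\le r_0$, there is a solution $\tilde u$ such that
$$
m_{\tilde u}(\lambda r)\le\tfrac12\lambda^\alpha m_u(r)+BW(r),\qquad\|\tilde u-u\|^2\le B\big(m_u(r)+W(r)\big).
$$
\end{lemma}

\noindent\emph{Proof.} \emph{Step 1: the translations.} Cover $\partial\Omega$ by finitely many small open sets $U_j$, each relatively compact in a chart \eqref{eq:graph}, and let $a_j$ be the vector $-e_n$ of that chart. Choose $\chi_j\in C_0^\infty(U_j)$ with $0\le\chi_j\le1$ and $\sum\chi_j=1$ near $\partial\Omega$. Let $E=\{\tau\in\C:|\tau-1|\le1/(2+2M)\}$, where $\partial\Omega$ is $M$-Lipschitz. For all small $\eps>0$ we have:
\begin{enumerate}
\item[(a)] $z+\eps\tau a_j\in\Omega$ for $z\in\Omega\cap U_j$ and $\tau\in E$;
\item[(b)] for $x\in\C^n$ and $\vartheta>0$, the set $\{\tau\in E:x-\eps\tau a_j\in U_j\cap S(\vartheta\eps)\}$ has area at most $C\vartheta$.
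\end{enumerate}
Here (a) holds because $\Re\tau>M|\Im\tau|$ on $E$. For (b), note that $0<d\le C\delta$ on $\Omega\cap U_j$, and that for fixed $\Im\tau$ the function $d(x-\eps\tau a_j)$ is affine in $\Re\tau$ with slope $-\eps$.

Fix an integer $N$ with $2N/(2N+1)>\alpha$. Since the monomials are linearly independent on $E$, there is a bounded function $k$ on $E$ with
$$
\int_Ek\,dA=1,\qquad\int_E\tau^lk(\tau)\,dA=0\quad(1\le l<N).
$$
Let $L$ be a large number, to be fixed at the end, and put
$$
t=L^{2N},\qquad\lambda=L^{-2N-1},\qquad\eps=r/L.
$$
Take $r_0\le1/t$ so small that (a) and (b) hold for $\eps\le r_0$ and $\sum\chi_j=1$ on $S(r_0)$. In the rest of this proof, $C$ denotes constants depending only on $\Omega$ and $N$, and not on $L$. Since $tr\le1$, a translation of length at most $r$ changes the density of $\mu$ by a factor of at most $C$.

On $\Omega\cap U_j$ define
\begin{align*}
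R_ju(z)&=\int_Eu(z+\eps\tau a_j)k(\tau)\,dA,\\
\varphi_j(z)&=\|k\|_{L^1}^{-1}\int_E\varphi(z+\eps\tau a_j)|k(\tau)|\,dA.
\end{align*}
Then $\db R_ju=R_jv$, where $R_j$ acts on the coefficients. The function $\varphi_j$ is $C^2$ and psh, and $0\le\varphi_j\le1$. As in \eqref{eq:CS},
$$
|R_jv|^2_{\ddb\varphi_j}(z)\le C\int_E|v|^2_{\ddb\varphi}(z+\eps\tau a_j)\,dA.
$$
For large $L$ these translations map $U_j\cap S(r/2)$ into $S(r)$. Hence
\begin{equation}\label{eq:R1}
\int_{U_j\cap S(r/2)}|R_ju|^2d\mu\le Cm_u(r),\qquad\int_{U_j\cap S(r/2)}|R_jv|^2_{\ddb\varphi_j}d\mu\le CW(r).
\end{equation}
The Cauchy--Schwarz inequality, Fubini's theorem and (b) with $\vartheta=\lambda L$ give
\begin{equation}\label{eq:R2}
\int_{U_j\cap S(\lambda r)}|R_ju|^2d\mu\le C\lambda L\,m_u(r)=CL^{-2N}m_u(r).
\end{equation}

\emph{Step 2: the cut-off.} Take $\eta\asymp\delta^{1/2}$ and $A$ from Lemma~\ref{lem:eta}. There are constants $c_0>0$ and $c_1\in(0,1/2)$, depending only on $\Omega$, such that with $s=c_0r^{1/2}$,
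$$
S(c_1r)\subset\{\eta<s\},\qquad\{\eta\le2s\}\subset S(r/2).
$$
Let $\zeta=\chi(\eta/s)$, where $\chi:{\mathbb R}\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\zeta=1$ on $S(c_1r)$, $\zeta=0$ outside $S(r/2)$, and $d\zeta=0$ outside
$$
T=\{z\in\Omega:c_1r\le\delta(z)\le r/2\}.
$$
Since $xe^{-x}\le1$, Lemma~\ref{lem:eta} gives
\begin{equation}\label{eq:cutoff}
\ddb e^{-\eta/s}=e^{-\eta/s}\Big(\frac{i\partial\eta\wedge\db\eta}{s^2}-\frac{\ddb\eta}s\Big)\ge C^{-1}i\partial\zeta\wedge\db\zeta-A\,\ddb|z|^2.
\end{equation}

\emph{Step 3: $R_ju$ is close to $u$ on $T$.} We claim that
\begin{equation}\label{eq:R3}
\int_{T\cap U_j}|R_ju-u|^2d\mu\le CL^{-2N}m_u(r)+CW(r).
\end{equation}
Let $\ell=c_1r/2$, and let $D$ and $D'$ be the discs about $0$ in $\C$ of radii $\ell$ and $\ell/4$. For large $L$ we have $2\eps\le\ell/4$. Put $T'=T+D'a_j$. For $x\in T'$, the disc $x+Da_j$ is relatively compact in $S(r)$. For almost every such $x$, the function $u_x(\tau)=u(x+\tau a_j)$ lies in $L^2(D)$, and $\db u_x$ is the pull-back of $v$. Apply Proposition~\ref{prop:hormander} on $D$ with the weight $\varphi(x+\tau a_j)\in[0,1]$. We obtain $u_x=H+G$, where $H$ is holomorphic and
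$$
\int_D|G|^2dA\le e\int_D|v|^2_{\ddb\varphi}(x+\tau a_j)\,dA.
$$
Write $RH(\tau)=\int_EH(\tau+\eps\xi)k(\xi)\,dA(\xi)$. The operator $R$ fixes holomorphic polynomials of degree less than $N$. So Taylor's formula and Cauchy's estimates give
$$
\|RH-H\|_{L^2(D')}\le C(\eps/\ell)^N\|H\|_{L^2(D)}.
$$
Also $\|RG-G\|_{L^2(D')}\le C\|G\|_{L^2(D)}$. Therefore
$$
\int_{D'}|Ru_x-u_x|^2dA\le C\int_D\big(L^{-2N}|u|^2+|v|^2_{\ddb\varphi}\big)(x+\tau a_j)\,dA.
$$
Integrate over $x\in T'$ with respect to $\mu$ and divide by $\ell^2$. Since $T-\tau a_j\subset T'$ for every $\tau\in D'$, this gives \eqref{eq:R3}.

\emph{Step 4: the correction.} Put $F=\zeta\sum_j\chi_j(R_ju-u)$. Then
$$
\db F=\sum_j(R_ju-u)\,\chi_j\db\zeta+\sum_j(R_ju-u)\,\zeta\db\chi_j+\sum_j\zeta\chi_j(R_jv-v).
$$
Consider the $C^2$ function
$$
b=\varphi+e^{-\eta/s}+\sum_j\chi_j^2e^{\varphi_j}
$$
on $\Omega$. It satisfies $0\le b\le C$. In the Levi form of $\chi_j^2e^{\varphi_j}$, the mixed terms are absorbed by $\chi_j^2e^{\varphi_j}i\partial\varphi_j\wedge\db\varphi_j$ and a multiple of $\ddb|z|^2$, so that
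$$
\ddb(\chi_j^2e^{\varphi_j})\ge\chi_j^2\,\ddb\varphi_j-C\,\ddb|z|^2.
$$
Together with \eqref{eq:cutoff}, this shows that for large $L$,
$$
\ddb(t|z|^2+b)\ge\Theta:=C^{-1}i\partial\zeta\wedge\db\zeta+\frac t2\,\ddb|z|^2+\ddb\varphi+\sum_j\chi_j^2\,\ddb\varphi_j.
$$
We estimate the first sum in $\db F$ by the first term of $\Theta$ and \eqref{eq:R3}. For the second sum we use the second term and \eqref{eq:R1}, and for the third sum the remaining terms and \eqref{eq:R1}. The result is
$$
\int_\Omega|\db F|^2_\Theta\,d\mu\le C(L^{-2N}+t^{-1})m_u(r)+CW(r).
$$
By Proposition~\ref{prop:hormander} with $\Phi=t|z|^2+b$, there is a function $w$ with $\db w=\db F$ and
\begin{equation}\label{eq:w}
\|w\|^2\le CL^{-2N}m_u(r)+CW(r).
\end{equation}

Let $\tilde u=u+F-w$. Then $\db\tilde u=v$, and the bound for $\|\tilde u-u\|$ follows from \eqref{eq:R1} and \eqref{eq:w}. For large $L$ we have $\lambda\le c_1$, so $\tilde u=\sum_j\chi_jR_ju-w$ on $S(\lambda r)$. By \eqref{eq:R2} and \eqref{eq:w},
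$$
m_{\tilde u}(\lambda r)\le CL^{-2N}m_u(r)+CW(r).
$$
Finally, $L^{-2N}=\lambda^{2N/(2N+1)}$ and $2N/(2N+1)>\alpha$. So we can fix $L$ such that $CL^{-2N}\le\lambda^\alpha/2$. Q.E.D.

\medskip

4.2. We prove Theorem~\ref{th:bounded}. From now on constants depend on $\alpha$ and $\Omega$, so $d\mu\asymp dV$. Put
$$
I=\int_\Omega|v|^2_{\ddb\varphi}\,\delta^{-\alpha}dV,\qquad r_\nu=\lambda^\nu r_0.
$$
Proposition~\ref{prop:hormander} gives a solution $u_0$ with $\|u_0\|^2\le CI$. Define $u_{\nu+1}$ by applying Lemma~\ref{lem:step} to $u_\nu$ with $r=r_\nu$, and set
$$
x_\nu=r_\nu^{-\alpha}m_{u_\nu}(r_\nu),\qquad y_\nu=r_\nu^{-\alpha}W(r_\nu),\qquad d_\nu=r_\nu^{-\alpha/2}\|u_{\nu+1}-u_\nu\|.
$$
Since $\sum_{\nu:\,r_\nu>\delta}r_\nu^{-\alpha}\le C\delta^{-\alpha}$, we have $\sum y_\nu\le CI$. The lemma gives
$$
x_{\nu+1}\le\tfrac12x_\nu+Cy_\nu,\qquad d_\nu^2\le C(x_\nu+y_\nu).
$$
As $x_0\le CI$, it follows that $\sum x_\nu+\sum d_\nu^2\le CI$. In particular, $u_\nu$ converges in $L^2(\Omega)$ to a solution $u$ with $\|u\|^2\le CI$, and
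$$
r_\nu^{-\alpha/2}\|u-u_\nu\|\le\sum_{l\ge0}\lambda^{l\alpha/2}d_{\nu+l}.
$$
By Minkowski's inequality, $\sum r_\nu^{-\alpha}\|u-u_\nu\|^2\le CI$. Since $m_u(r_\nu)\le2m_{u_\nu}(r_\nu)+2\|u-u_\nu\|^2$, we conclude that
$$
\int_\Omega|u|^2\delta^{-\alpha}d\mu\le r_0^{-\alpha}\|u\|^2+\sum_{\nu\ge0}r_{\nu+1}^{-\alpha}m_u(r_\nu)\le CI.
$$
This is \eqref{eq:H}, because $0\le\varphi\le1$. Q.E.D.

\medskip

4.3. For Theorem~\ref{th:corona} we use the same reduction to a $\db$-equation as in \cite[\S3.1]{Chen}. Let $h\in A^2_\alpha(\Omega)$ and $|f|^2=|f_1|^2+|f_2|^2$, and put
$$
\varphi=\log|f|^2,\qquad\xi=f_2\,\partial f_1-f_1\,\partial f_2,\qquad v=h\bar\xi/|f|^4.
$$
Then $\db(h\bar f_1/|f|^2)=f_2v$ and $\db(h\bar f_2/|f|^2)=-f_1v$, so $\db v=0$. The weight $\varphi$ is bounded and $\ddb\varphi=i\xi\wedge\bar\xi/|f|^4$, whence $|v|^2_{\ddb\varphi}\le|h|^2/|f|^4$. Theorem~\ref{th:bounded}, applied to a rescaling of $\varphi$, gives $u\in L^2(\Omega,\delta^{-\alpha}dV)$ with $\db u=v$. The functions
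$$
g_1=h\bar f_1/|f|^2-uf_2,\qquad g_2=h\bar f_2/|f|^2+uf_1
$$
belong to $A^2_\alpha(\Omega)$ and satisfy $f_1g_1+f_2g_2=h$. Q.E.D.

\end{document}
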